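# The lattice of semigroup varieties has continuum many automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ježek and McKenzie conjectured in 1993 that every finitely based semigroup variety is definable, up to duality, in the lattice of all semigroup varieties. We disprove this with a variety given by one identity. We show that the lattice has $2^{\aleph_0}$ automorphisms, and that the lattice of epigroup varieties has at least as many.

## 1. Introduction

Let $\mathbb{SEM}$ and $\mathbb{EPI}$ be the lattices of semigroup and epigroup varieties. Reversing multiplication induces an automorphism of each, called *duality*. Much work describes the varieties singled out by lattice properties, such as the cancellable elements [8] and the modular elements [9]. Behind it lies a more basic question: does the position of a variety in the lattice determine it up to duality?

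The best previous results are the following.

- Ježek [3] proved that the lattice of all equational theories of a given type has only the obvious automorphisms, apart from special unary types.
- Ježek and McKenzie [4] proved that every finitely generated semigroup variety, and every finitely based locally finite one, is first-order definable in $\mathbb{SEM}$ up to duality. They conjectured the same for all finitely based varieties; see also [10].
- Kisielewicz [6] and Grech [1] found and described the unexpected automorphisms of the lattice of *commutative* semigroup varieties.

Whether $\mathbb{SEM}$ or $\mathbb{EPI}$ has an automorphism other than the identity and duality is recorded as open by Gusev and Vernikov [2].

**Theorem 1.**

1. The group $\operatorname{Aut}\mathbb{SEM}$ contains $(\mathbb Z/2)^{\mathbb N}$ and has cardinality $2^{\aleph_0}$.
2. There are a variety defined by one identity and a finitely based nil-variety, each of which is sent by an automorphism of $\mathbb{SEM}$ to a variety different from itself and from its dual. Hence the Ježek–McKenzie conjecture is false.
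3. The group $\operatorname{Aut}\mathbb{EPI}$ contains $(\mathbb Z/2)^{\mathbb N}$.

We construct an identity $u\approx w$ and a transposition $\sigma$ of letters such that $u\approx w$ implies every proper substitution instance of $u\approx\sigma u$, but not that identity itself. Exchanging $u$ with $\sigma u$ in suitable theories gives an automorphism.

We use Thue's arbitrarily long square-free words on three letters [7]. Encoding many conditions in one pattern is in the spirit of [5].

**Conventions.** A *theory* is a fully invariant congruence $\sim$ on the free semigroup of countable rank. A *substitution* is an endomorphism of that semigroup. It is a *renaming* of a word if it maps its letters injectively to letters, and is *proper* on the word otherwise. A letter is *linear* in a word if it occurs exactly once. A *fragment* is a maximal factor consisting of non-linear letters.

## 2. Reduction to a statement about words

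**Proposition 2.** There are words $u$ with arbitrarily many distinct letters, each with a transposition $\sigma$ of two non-linear letters and a $\sigma$-invariant set $W$ of words in the letters of $u$, satisfying the following.

**(0)** The first and last letters of $u$ are linear. The reversal of $u$ is not a renaming of $u$. Each letter of $u$ occurs in each word of $W$ at least twice, and at least as often as in $u$.

For every theory in which $u\sim w$ for some $w\in W$:

**(A)** $f(u)\sim f\sigma(u)$ whenever $f$ is proper on $u$.

**(B)** If $u\not\sim\sigma u$, the class of $u$ is contained in $W\cup\{u\}$, and for some $k$ no word of this class contains a $k$-th power.

**(C)** Suppose $u\not\sim\sigma u$, $U\sim V$, and $U$ is not a renaming of $u$. If $Af(U)A'=u$, with $A,A'$ possibly empty, then $Af(V)A'=u$.

Finally:

**(D)** There is $w_*\in W$, a substitution instance of $u$, such that $u\approx w_*$ does not imply $u\approx\sigma u$.

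**Proof of Theorem 1 from Proposition 2.** Choose triples $(u_i,\sigma_i,W_i)$, $i\in\mathbb N$, with different numbers of letters. Let $O_i$ be the set of renamed copies of $u_i$. Let $\tau_i$ exchange $\pi(u_i)$ and $\pi\sigma_i(u_i)$ for every renaming $\pi$, and fix all other words. These involutions have disjoint supports. By (0), they fix every word of every $W_j$.

Call $i$ *live* in a theory $T$ if $u_i$ is equivalent to a word of $W_i$ but not to $\sigma_iu_i$. For $J\subseteq\mathbb N$, let $\tau$ be the product of the $\tau_i$, and $O$ the union of the $O_i$, over the live $i\in J$. Put
$$\Phi_J(T)=\{(\tau U,\tau V):U\sim V\}.$$

*This is a theory.* Let $\varphi$ be a map of the form $U\mapsto Af(U)A'$. We must show that $U\sim V$ implies $\tau\varphi\tau U\sim\tau\varphi\tau V$.

Suppose first that $\varphi U\in O_i\subseteq O$ and $U\notin O_i$. By (C), $\varphi$ is constant on the class of $U$. This class misses $O$, because by (0) every substitution makes the words of $W_j$ longer than $u_j$. Thus $\tau\varphi\tau U=\tau\varphi\tau V$.

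If this happens for neither $U$ nor $V$, it suffices to show $\tau\varphi\tau U\sim\varphi U$. This is an equality if $U\notin O$, or if $\varphi$ merely renames $U$. Otherwise, absorb $A,A'$ into the linear end letters of $U$. Then (A) gives $\varphi\tau U\sim\varphi U$. The previous paragraph, applied to $\tau U$, shows that $\varphi\tau U\notin O$, as required.

*The map preserves inclusion.* Let $T\subseteq T'$. If $i$ is live only in $T'$, then (B) shows that the words of $O_i$ form singleton $T$-classes. If $i$ is live only in $T$, then $\tau_i$ preserves every $T'$-class. So both images can be computed with the same permutation, namely the product over the $i\in J$ that are live in either theory.

The same indices are live in $T$ and $\Phi_J(T)$. Hence $\Phi_J\Phi_{J'}=\Phi_{J\triangle J'}$, and each $\Phi_J$ is a lattice automorphism. By (D), it is non-trivial when $J\ne\varnothing$. An automorphism is determined by its values on the countably many finitely generated theories. This proves part 1.

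For part 2, fix one triple and its automorphism $\Phi$. Let $T$ be generated by $u\approx w_*$, alone or together with $t^k\approx0$, where $k$ comes from (B). The added identities do not change the class of $u$. Now $\Phi(T)$ contains $(\sigma u,w_*)$, while $T$ does not. If $\Phi(T)$ were dual to $T$, the reversal of $u$ would have a non-singleton class in $\Phi(T)$, and hence in $T$. It would then contain an instance of $u$ and so be a renaming of $u$, contrary to (0). Definable sets are invariant under automorphisms, so the conjecture fails.

For part 3, identify periodic epigroup varieties with periodic semigroup varieties [8]. Let $\Phi_J$ act on these, and fix all other epigroup varieties. We need only check that $\Phi_J(\mathbf V)\subseteq\mathbf V'$ when $\mathbf V\subseteq\mathbf V'$, with $\mathbf V$ periodic and $\mathbf V'$ non-periodic.

For arbitrarily large $k$, pseudoinversion is the $k$-th power in both $\mathbf V$ and $\Phi_J(\mathbf V)$. Translate a non-trivial identity of $\mathbf V'$ accordingly. If both sides were semigroup words, the identity is balanced, so neither side is in $O$, by (0) and (B). Otherwise one side contains a $k$-th power, and for large $k$ neither side is in $O$, by (B). Thus $\Phi_J(\mathbf V)$ satisfies the identity. ∎

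The rest of the paper proves Proposition 2. The word $u$ will contain a high power, the *key*, whose image decides how the rest of $u$ must be matched. Words of $W$ contain a table of such images, of three kinds:

- *Tests* recognise that a proper substitution has been applied. They give (A).
- *Guards* recognise malformed words. They give (B).
- *Gadgets* are instances of the generalisations of $u$. They give (C).

For (D) we show that all matches in the class of $u$ are harmless.

## 3. The word $u$

A *shape* is a finite list of words of length at least 2, in letters of two sorts, *parameters* and *unknowns*, such that:

- each word begins with a parameter occurring only once in the list;
- each unknown lies in a factor having two occurrences that are not followed by the same letter, each preceded by two parameters that occur only once.

Take the following *modules*, over disjoint alphabets. Shapes are counted up to renaming.

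- **Test modules.** Take one for each shape with at most 1000 words of length at most 25, each assignment of these words to *zones* $1,2,3$, and each choice of a distinguished unknown $B$. Give each module two further words $\kappa\kappa' bB$ and $\kappa''\kappa''' bB$, its *ties*. Their parameters are new. The unknown $b$ is common to all ties.
- **Guard modules.** Take one for each shape of total length at most 50.
- **The final module.** This is the list
$$\kappa\kappa\kappa Y,\quad\kappa\kappa\kappa Y,\quad\kappa\kappa X\kappa\kappa,\quad\kappa\kappa X\kappa\kappa,\quad\kappa XY,$$
where each $\kappa$ stands for a different parameter.

Form three lists of entries. The first two consist of the test words assigned to zones 1 and 2. The third consists, in order, of the ties, the test words of zone 3, the word $\mathrm{Key}$ defined below, the guard modules, and the final module. A guard or final module counts as one entry.

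Between consecutive entries insert a *landmark* $dd$, with a new letter $d$ each time. Then insert new linear *gap letters* at both ends and between all consecutive words, except between $\mathrm{Key}$ and its two adjacent landmarks. Concatenation gives
$$\Lambda_1=x\Delta_1,\qquad\Lambda_2=\Delta_2\rho,\qquad\Lambda_3=\ell\Delta_3r,$$
where $x,\rho,\ell,r$ are gap letters. The maximal landmark-free factors of these words, other than $\mathrm{Key}$, are *windows*. They have length at most 76.

Take further parameters $\kappa_1,\dots,\kappa_5,\mu$ and unknowns $a,c,y,y',n,\gamma_1,\dots,\gamma_8$. Put
$$S=ca\kappa_5byy'n\gamma_1\cdots\gamma_8,\qquad Q=\kappa_1\#S\kappa_2\kappa_3S\#,$$
$$u=\Lambda_1\#\,Q\kappa_4\#\,\Lambda_2\#\mu\#p\#\,m_1\mathrm{Row}\#\,m_2\#s\#m_3\#\,\Lambda_3,\qquad\sigma=(y\ y').$$
Here $\#,p,s,m_1,m_2,m_3$ are new letters, and $\mathrm{Row}$ is a product of distinct new letters. With two more letters $e,e'$, put
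$$\mathrm{Key}=(e'e\,z_1e\,z_2e\cdots z_qe)^N,$$
where the $z_j$ list all parameters, all landmark letters, and $\#,m_1,m_2,m_3$. The length $\nu$ of $u$ without $\mathrm{Row}$ and $\mathrm{Key}$ is an absolute constant. Choose any $N\ge10\nu$.

The *constants* are $\#,e,e',m_1,m_2,m_3$, the landmark letters and the letters of $\mathrm{Row}$. All other letters are *variables*. By construction:

**(U1)** Adjacent linear letters occur only in $\mathrm{Row}$. Every fragment has length at least 2 and occurs only once in $u$.

**(U2)** Every unknown lies in a factor with two occurrences in $u$ that are followed by different letters. Each of them is preceded by a two-letter word, in letters of $\mathrm{Key}$, that occurs only once in $u$.

## 4. The set $W$

### Auxiliary letters

The word $\mathrm{Row}$ has odd length, and the letters in its odd positions are *fillers*. Let $\Omega$ be a square-free word of length $|u|$ in the first three fillers. The even positions hold all further letters introduced in this section.

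**Shadows.** Each variable $z$ has two constants $z^{(0)},z^{(1)}$, all distinct, with three exceptions:
$$b^{(1)}=n^{(0)},\qquad\mu^{(1)}=\kappa_4^{(0)},\qquad p^{(1)}=(\Lambda_2\#\mu\#p)^{(0)}.$$
We extend $z\mapsto z^{(i)}$ to a substitution fixing the constants.

**Gadgets.** A *split* of $u$ replaces some, but not all, occurrences of one letter by a new letter. If two distinct non-linear letters occur only within the factor $zz'$, a *merge* replaces this factor everywhere by one letter. Only unknowns can be merged.

For each split or merge, form a *gadget* as follows. Replace $\mathrm{Row}$ by the prefix of $\Omega$ of the same length. Rename all other letters by constants private to this gadget.

**Codes.** Take disjoint sets $\Pi,\Pi'$ of constants of equal size. A *code* is a word in $\Pi\Pi'$. The symbols $D_z,D'_z,D_j,D[U],D_*,E_\beta$ below denote distinct codes. For fixed $N$ we need $O(|\Pi|)$ codes and have $|\Pi|^2$, so a large $\Pi$ suffices.

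### Blocks

For $1\le j\le8$, define a *header*
$$H_j=\eta_j\prod_z\bigl(D_z\,nz\bot\,D'_z\,nz\bot'\bigr)\cdot D_j\,n\#.$$
Here $z$ runs over all constants and over $\kappa_1,\dots,\kappa_5,\mu,p,n,\gamma_j$. Write $H_j^*$ for any of $H_j,H_j^{(0)},H_j^{(1)}$, except that for $j=3,4$ the second is replaced by $(H_j\Lambda_2\#)^{(0)}$.

The *cell* $\mathrm{Cell}(\beta,t)$, with *label* $\beta$ and *content* $t$, is obtained from $Q\kappa_4\#$ by replacing $b$ by $\beta$, $ca$ by $t$, and every other variable $z$ by $z^{(1)}$. The allowed pairs are
$$(b,ac),\quad(b^{(0)},(ac)^{(0)}),\quad(n,t),\quad(n^{(0)},t^{(0)}),\quad(n^{(1)},t^{(1)}),$$
where $t\in\{yy'yy',\,y'yy'y\}$. Both in cells and in the block $Q^{(0)}$ below, we also allow $\sigma Q$ in place of $Q$.

Put $Z_j=\zeta_j\zeta Z^{2\nu}\#$ for $1\le j\le6$. The constant word $Z$ is defined below.

There are five *entry letters* $\langle_L,\langle_R,\langle_F,\langle_G,m_2$. Their matching *exit letters* are, respectively, nine left exits, three right exits, $\rangle_F$, $\rangle_G$ and $m_3$.

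The *blocks*, and the blocks allowed to follow each of them, are given by this table.

| Kind | Successors |
|---|---|
| clock | $\text{entry}\#\to s\#$; $\quad s\#\to k_1\#,\ k_2\#,\ \text{exit}\#$; $\quad k_1\#,\ k_2\#\to s\#$ |
| left | $\text{left exit}\#\to H_1^*,\dots,H_6^*,\ Z_1,\ Z_2$ |
| left | $H_1^*,H_2^*\to o_1\#\to\Lambda_1\#\to{\dashv}\#\to\langle_L\#$ |
| left, $j=3,4$ | $H_j\to\Lambda_2\#\to{\dashv}\#$; $\quad H_j^{(1)}\to\Delta_2^{(1)}\#$; $\quad(H_j\Lambda_2\#)^{(0)}\to{\dashv}\#$ |
| left | $H_5^*,H_6^*\to\langle_L\#$ |
| left | $Z_1\to\Delta_1^{(1)}\#\to\text{any cell}\to\Delta_2^{(1)}\#\to\langle_L\#$ |
| left | $Z_2\to Z_3\to\langle_F\#$ |
| left | $\rangle_F\#\to\Delta_1^{(0)}\#\to Q^{(0)}\to\mathrm{Mid}\to m_1\mathrm{Row}\#\to m_2\#$ |
| left | $\Delta_1^{(1)}\#,\ \Delta_1^{(0)}\#,\ Q^{(0)}\to{\dashv}\#$ |
| right | $m_3\#\to\langle_G\#$ |
| right | $\rangle_G\#\to Z_4\to\Delta_3^{(0)}\#\to Z_5\to\Delta_3^{(1)}\#\to Z_6\to\langle_R\#$ |
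| right | $\text{right exit}\#\to H_7^*,H_8^*,\ o_3\#$; $\quad H_7^*,H_8^*\to o_3\#$ |
| right | $o_3\#\to\langle_G\#,\ \Lambda_3\#$; $\quad\Lambda_3\#\to{\dashv}'\#\to\langle_R\#$ |

Here $\mathrm{Mid}=(\kappa_4\#\Lambda_2\#\mu\#p\#)^{(0)}$. A *chain* is a product of blocks respecting the table.

A *context* is a non-empty prefix of a constant block other than the $Z_j$, or one of the letters $\zeta_j$. The word $Z$ lists the following distinct *items*, each preceded by $D_*$:

- $\Omega$, each landmark, and each gadget;
- $E_\beta e\beta$ for each constant $\beta$;
- $D[U]\,U\top\top'$ for each context $U$;
- $\chi(\mathrm{Key})$, with its two adjacent landmarks, for each *setting* $\chi$ of Section 5;
- lastly, $e^\nu$.

Settings map the letters of $\mathrm{Key}$ to constants and fix $e,e'$ and the landmark letters. Their definition does not involve $Z$.

The fillers in $\mathrm{Row}$ and the letters $e$ in keys prevent accidental adjacencies. In a chain, codes occur only where they were written. Also, $\#$ is followed by the initial letter of some block only at a block boundary. We use these facts throughout.

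### Admissible words

A *clock* is the part of a chain from an entry block to the next exit block. Put
$$C_0=s,\qquad C_{j+1}=C_j\#k_1\#C_j\#k_2\#C_j.$$
A clock is *regular* if its entry and exit match and it holds some $C_j$.

A word $v$ is *admissible* if:

- it has the same letters as $u$;
- $v\#$ is a chain from $\Lambda_1\#$ to $\Lambda_3\#$, all of whose clocks are regular;
- the *register* and both *flanks* hold the same $C_j$, with $j\ge1$.

To explain the last condition, note that such a chain passes from left blocks to right blocks exactly once. It does so through a clock with entry $m_2$, the register. The flanks are the clocks immediately before and after the register.

Let $W$ consist of the admissible words in which every $H_7$ and $H_8$ is followed by $o_3\#\Lambda_3$. This set is $\sigma$-invariant.

An admissible word contains every $H_j$, since $\gamma_j$ occurs in no other block. Similarly, it contains cells with labels $b$ and $n$. A word of $W$ therefore contains each $\Lambda_j$ at least twice, and the letter counts in (0) follow. The reversal of $u$ is not a renaming of $u$, by (U1), because the part after $\mathrm{Row}$ is longer than the part before it. So (0) holds. The number of letters of $u$ grows with $N$, since the number of gadgets does.

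Every admissible word is $g(u)$ for its *standard parse* $g$. This substitution fixes the constants and matches $Q$ with the block before $\mathrm{Mid}$, and $\Delta_3$ with the first block $\Delta_3^{(0)}\#$. Up to composition with $\sigma$, it sends every variable $z\notin\{x,\ell,r,s\}$ to $z^{(0)}$.

## 5. Tests and guards

### Tests

A *twin* with *markers* $D,D'$ and *text* $V$ is the pair of words $DV,D'V$. We use the following twins, called *displays*.

| Markers | Text |
|---|---|
| $D_z,\ D'_z$ | $nz$ |
| $D_5,\ D_6$ | $n\#\langle_L\#s\#$ |
| $\#\kappa_1^{(1)}\#,\ (\kappa_2\kappa_3)^{(1)}$ | the image of $S$ in $\mathrm{Cell}(n,yy'yy')$ |
| the same | the image of $S$ in $\mathrm{Cell}(b,ac)$ |
| $D_1,\ D_2$ | $n\#o_1\#\Lambda_1\#{\dashv}$ |
| $D_3,\ D_4$ | $n\#\Lambda_2\#{\dashv}$ |
| $D_7,\ D_8$ | $n\#o_3\#\Lambda_3\#{\dashv}'$ |

The last three displays are *long*, and the others are *short*. The label of a display is its first $n$, or $b$ in the fourth row. A *position* is a place other than the label in a short display, or a place in a window of a long display. Every letter of $u$ occupies some position.

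Each position has a *locator*, a list of twins in constants and unknowns, one of which is $B$.

*Long displays.* Write the text as $nV\#{\dashv}$, reading ${\dashv}'$ in the last row. In $V$, replace the letters of the relevant window by distinct unknowns. Keep the adjacent landmarks, and keep the initial constants if the window is the first. Replace whatever lies beyond each adjacent landmark by one unknown. Call the result $Y_1\cdots Y_q$. The locator consists of twins with the display's markers and the texts
$$BP_jP'_j\#{\dashv}\quad(1\le j<q),\qquad BP_{j-1}Y_jP'_j\#{\dashv}\quad(1<j<q).$$
Here $P_1=Y_1$, $P'_{q-1}=Y_q$, and the other $P_j,P'_j$ are new unknowns. For $B=n$, these texts can all be made equal to the display's text exactly when $Y_1\cdots Y_q=V$.

*Short displays.* Use one twin, with the label replaced by $B$ and the other places by distinct unknowns. In the fourth row, add a locator for a position of $b$ in $\Lambda_3$, and replace the label by the unknown at that position instead.

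There are three kinds of *tests*.

- A *length test* is a locator built with two unknowns at its position instead of one.
- An *equality test* combines the locators of two positions carrying different letters. They share only $B$ and the unknown at those positions.
- A *nesting test* is the twin with both markers $D_j$, for $j=7$ or $8$, and text $B\#o_3\#\langle_G$.

Each test has fewer than 1000 words, of length at most 25. So, for each assignment of its words to zones, it arises from a test module by giving constant values to the parameters. The corresponding *test setting*:

- gives those values, and fixes all constants;
- sends $\kappa_1,\dots,\kappa_5,\mu$ to their 1-shadows;
- gives the module's ties the markers $D_n,D'_n$, and all other ties the markers $D_e,D'_e$;
- sends all remaining parameters to $e$.

### Guards

A guard is a list of words in constants and unknowns. It *occurs* in $v$ if, for some non-empty values of the unknowns, its words appear in $v$ in order, separated by non-empty gaps.

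For a constant $\beta$, put $M_\beta=E_\beta e$. Put also $M_s=\#\langle_L\#$ and $M_x=\#o_1\#$. The first three families of guards have the form
$$M_\beta Y,\quad M_\beta Y,\quad V,\quad V,\quad\alpha XY.$$

**(G1)** $V=D[U]X\top\top'$ and $\alpha=\#$, where $U$ is a context and $U\beta$ is not a prefix of a chain.

**(G2)** $V=\#\zeta_iX\beta_1\beta_2$ and $\alpha=\zeta_j$. Here $i\le3$, $i\ne j$, the letters $\beta_1,\beta_2$ are constants, and $\beta\ne\beta_1$. Exclude the case where $\beta_1$ and $\beta$ begin the successors of $Z_i$ and $Z_j$, respectively.

**(G3)** $\alpha=\#$, and one of the following holds:

- $V=\langle_F\#X\#k_1$ or $V=o_3\#X\#{\dashv}'$, and $\beta\ne\#$;
- $V=\langle_F\#Xk_1\#$, and $\beta$ is not $k_1$, $k_2$ or an exit letter;
- $V=o_3\#X{\dashv}'\#$, and $\beta\ne{\dashv}'$.

The other guards are listed in full.

**(G4)** $\#\zeta_6,\ \ \#\zeta_1$.

**(G5)** The word $\#t_0\#X\#t_1\#X\#t_2$, with $t_0$ an entry, $t_1\in\{k_1,k_2\}$ and $t_2$ an exit. Also the word $\#t_0\#X\#t_1\#X\#t_2\#X\#t_3$ for each *illegal* quadruple. In a quadruple all $t_j$ lie in $\{k_1,k_2\}$, except that $t_0$ may be an entry and $t_3$ an exit. It is legal if it has one of the forms
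$$(*,k_1,k_2,*),\qquad(k_1,k_2,*,k_1),\qquad(k_2,*,k_1,k_2)$$
and its ends are not a mismatched entry and exit.

**(G6)** The following comparisons of flanks with the register.

- (a) Two copies of $D[\Delta_1^{(0)}\#]X_1\top\top'$, then two copies of $D[Q^{(0)}]X_2\top\top'$ for either version of $Q^{(0)}$, then $\#\langle_F\#X\#\rangle_F\#X_1X_2\kappa_4^{(0)}$, then $\#m_2\#X\#k_1$.
- (b) $\#m_2\#X\#k_1,\ \ \#m_3\#\langle_G\#X\#\rangle_G$.
- (c) $\#\langle_F\#X\#k_1,\ \ \#m_2\#X\#m_3$.
- (d) $\#m_2\#X\#m_3\#\langle_G\#X\#k_1$.
- (e) $\#\langle_F\#X\#\rangle_F,\ \ \#\langle_F,\ \ \#m_2\#X\#m_3$.

Thus (a) and (b) detect a flank shorter than the register, while (c) and (d) detect a longer one.

Guards (G1)–(G3) arise from the final module by giving values to its parameters. The others arise in the same way from guard modules. The *guard setting* gives these values and sends all other parameters, and $\#,m_1,m_2,m_3$, to $e$.

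This completes the construction.

**Lemma 3.** A clock with at least two letters $s$, in which no guard (G5) occurs, is regular.

*Proof.* Let $t_0,\dots,t_q$ be its entry, its letters $k_i$ and its exit. Take $X=s$. Then $q\ne2$, and the first quadruple gives $t_1t_2=k_1k_2$. If $q=3$, we are done. Otherwise the next two quadruples give $t_4t_5=k_1k_2$. Continuing, we find that $3\mid q$ and $t_{3j+1}t_{3j+2}=k_1k_2$ throughout. Repeat the argument for $t_0,t_3,\dots,t_q$ with $X=C_1$, then with $X=C_2$, and so on. ∎

## 6. Proof of (A)

In Sections 6 and 7, fix a theory with $u\sim w\in W$. Let $g$ be the standard parse of $w$. Then $g^k(u)\sim u$ for all $k$.

Call a substitution *elementary* if it identifies two letters of $u$, or replaces one letter $z$ by $zz'$ with $z'$ new. Every substitution proper on $u$ factors through an elementary one. So (A) is the case $v=w$ of the next lemma.

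**Lemma 4.** Let $v\sim u$ be admissible. Suppose either that $v\in W$ and $\theta$ is elementary, or that $v\notin W$ and $\theta$ is the identity. Then $\theta(u)\sim\theta\sigma(u)$.

*Proof.* We may assume $\theta(y)\ne\theta(y')$.

The letters $a,c$ occur in $w$ only within $ac$. For a new letter $t$, the substitutions $a\mapsto at$ and $c\mapsto tc$ therefore agree on $w$. Consequently
$$u[ca\mapsto cat]\sim u[ca\mapsto tca].\tag{1}$$

Let $h$ be the standard parse of $v$, and put $v_0=hg^k(u)\sim u$, with $k$ large. To the left of its register, $v_0$ contains as many disjoint copies of $h(x)$ as we wish. To the right, it contains as many copies of $h(\Lambda_3)\#{\dashv}'$.

All occurrences of $y,y'$ lie in cells with label $n$ inside the copies of $h(x)$. Reversing the contents of all these cells turns $v_0$ into $\sigma v_0$. We show that, after applying $\theta$, they can be reversed one at a time.

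Fix such a cell, at any stage of this process. On one side of it there are many copies of $h(x)$. Choose a test as follows:

- if $\theta$ splits a letter, take a length test at a position of that letter;
- if $\theta$ identifies two letters, take an equality test for them;
- if $v\notin W$, take a nesting test for a header violating the definition of $W$.

If $y$ or $y'$ is involved, use copies of a cell that currently have the same content, and choose the position accordingly.

The test has a solution with $B=\theta(n)$ in the $\theta$-images of the displays, or of the offending header. Assign its words to zone 3 when their display is on the right of the register. Assign the others to zone 1 or 2, according to the side with many copies.

We can now match $u$ with the whole current word, using $\theta$-images throughout:

- Match $Q\kappa_4\#$ with the chosen cell. Match $\mu$ with the first letter of $\mathrm{Mid}$, and match $p$, $\mathrm{Row}$ and $s$ in the resulting places.
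- Match $\mathrm{Key}$ with the test setting in a copy of $Z$ on the right.
- Match the test words with successive copies of their displays.
- Match the ties in copies of $H_7$. The chosen module has $bB=nn$, and all others have $bB=ne$.
- Send all other module unknowns to $e$. Match their words, and the landmarks, in copies of $Z$.

There are enough copies to respect the order of the fragments. In particular, $Z_1$ precedes the cell and $Z_2$ follows it. Gap letters cover the rest of the word.

By (1), the content $\theta(yy'yy')$ can be exchanged with $\theta(y'yy'y)$. Hence $\theta(u)\sim\theta(v_0)\sim\theta\sigma(v_0)\sim\theta\sigma(u)$. ∎

## 7. Proofs of (B) and (C)

Assume now that $u\not\sim\sigma u$.

**Lemma 5.** For some $k$, no word equivalent to $u$ contains a $k$-th power.

*Proof.* The identity $u\approx w$ is unbalanced, so for some $k$ all $k$-th powers are idempotent. Suppose $u\sim AEA'$ with $E$ idempotent. Substitute $AE$ for $x$, $EA'$ for $r$, and $E$ for every other letter. The image of $u$ is equivalent to $u$.

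In $w$, both $x$ and $r$ occur at least twice, and every $x$ precedes every $r$. So the image of $w$ is equivalent to $(AE)^i(EA')^j$ with $i,j\ge2$. Hence $u\sim PuP'$ with $P,P'$ non-empty.

Iterating, we may take $P,P'$ idempotent. Then $u\sim Pu\sim uP'$, and (A) gives $u\sim P\sigma(u)$. Therefore
$$u\sim P\sigma(u)\sigma(P')\sim u\,\sigma(P')\sim\sigma(u)\sigma(P')\sim\sigma u,$$
a contradiction. ∎

**Lemma 6.** No word equivalent to $u$ contains $Z^{2\nu}$, later a guard, and later another $Z^{2\nu}$. For (G1)–(G3), the second $Z^{2\nu}$ may be replaced by any letter.

*Proof.* Suppose otherwise. Match $u$ using the guard's setting, with its module placed on the guard. Send all other unknowns to $e$, and match the other fragments in every second copy of $Z$. Send the first five letters of $\mathrm{Row}$ to $e$ as well. The remaining letters of $\mathrm{Row}$ have room because $|Z|>|u|$.

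Replace this instance of $u$ by the corresponding instance of $w$. The factor $\Omega$ of $w$ becomes $e^{|u|}$. Since $e^{|u|}\sim e^{|w|}$, we obtain arbitrarily high powers, contrary to Lemma 5. ∎

### Two substitutions

By (A), we may replace $g$ by $g\sigma$ and assume $g(y)=y^{(0)}$. Put $f_0=g^k$ for large $k$.

The last copy of $g^2(x)$ in $f_0(u)$ contains a factor
$$Z_1\,\Delta_1^{(1)}\#\,\mathrm{Cell}(n^{(0)},t^{(0)})\,\Delta_2^{(1)}\#.$$
Parse $f_0(u)$ as an instance of $u$ using this cell, these shadows, and the first block $\Delta_3^{(1)}\#$. Composing with $\sigma$ if necessary, we obtain a substitution $f_1$ with $f_1(y)=y^{(1)}$.

Both $f_i$ fix the constants and satisfy $f_i(u)\sim u$. They send $z$ to $z^{(i)}$, with the following exceptions. Here $C=C_j$ for some $j\ge1$.

| | $f_0$ | $f_1$ |
|---|---|---|
| $s$ | $C$ | $C$ |
| $x$ | $x\cdots\langle_F\#C\#\rangle_F\#$ | $x\cdots Z_1$ |
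| $\ell$ | $\langle_G\#C\#\rangle_G\#Z_4$ | $f_0(\ell)\Delta_3^{(0)}\#Z_5$ |
| $r$ | $\#Z_5\cdots\#\Lambda_3$ | $\#Z_6\cdots\#\Lambda_3$ |
| $\rho\#$ | $\rho^{(0)}\#$ | $\#\cdots\#Q^{(0)}$ |
| $ca$ | $(ca)^{(0)}$ | $t^{(0)}$ |

Each $f_i(x)$ contains many copies of $g(x)$. Each $f_i(r)$ contains many copies of $o_3\#\Lambda_3\#{\dashv}'\#$.

Put $\Xi=\Lambda_1\#Q\kappa_4\#\Lambda_2\#\mu\#p\#$. An *extended chain* is a chain with two extra possibilities:

- $\Xi$ or $\sigma\Xi$ may stand wherever $\Lambda_1\#$ may, and is then followed by $m_1\mathrm{Row}\#$;
- $\Lambda_3\#$ may follow $m_3\#$.

**Lemma 7.** Let $v\sim u$. Then $v$ has the same letters as $u$, and no $r$ precedes an $x$. If $v'$ is the factor from the first $x$ to the last $r$, then $v'\#$ is an extended chain with regular clocks.

*Proof.* If the letters differed, substituting a high power for a letter on only one side would contradict Lemma 5. Both words $f_i(v)$ are equivalent to $u$, so Lemma 6 applies to them. An $r$ before an $x$ would produce (G4) in $f_0(v)$.

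Read $v'$ from left to right, following both images. The copies inside $f_i(x)$ and $f_i(r)$ supply the first four words of the guards (G1)–(G3). Consequently, from the last block of the first $f_i(x)$ onwards, the following holds. After a prefix of a constant block or of $s\#$, and after $\Lambda_3$ or $\Lambda_3\#$, any constant, $s$ or $x$ must be permitted by the table. Every $f_i(z)$ begins with such a letter.

For a departure from $Z_j$ or its successor, there are at least two choices of $i$ in (G2). Their successors begin differently, so one choice detects the departure.

Call the pair of first letters of $f_0(z),f_1(z)$ the *signature* of $z$. It determines $z$, except that $\ell$ shares its signature with $\langle_G$, and $r$ with $\#$. These exceptions are controlled as follows.

- The images of $\ell$ begin with $\langle_G\#s$, so $\ell$ can occur only at a block boundary.
- The images of $r$ begin with $\#\zeta_5$ and $\#\zeta_6$. So $r$ can occur only after the images have read $\Delta_3^{(0)}$ and $\Delta_3^{(1)}$. It must occur there, since no letter has signature $(\zeta_5,\zeta_6)$.

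Suppose we are at the start of $v'$, or both images have just completed blocks with the same successors. Let $z$ be the next letter.

*Case $z=s$ or $z=\ell$.* The signatures force $s\#$ or $\Lambda_3\#$, respectively.

*Case $z=x$.* The images continue with $\Delta_1^{(0)}\#$ and $\Delta_1^{(1)}\#$, which forces $\Lambda_1\#$. The next letter is ${\dashv}$ or $\kappa_1$.

In the latter case, one image enters $Q^{(0)}$ and the other enters a cell. No content begins with $c^{(0)}$, so the letter after $\kappa_1\#$ is $c$. The signatures then force the rest of $\Xi$ or $\sigma\Xi$. The alternative ${\dashv}$ is never available to both images at once during this reading. Both images end with $\mathrm{Mid}$.

*Case $z$ is another variable.* Then $z^{(0)}$ begins a block. So $z$ is $\kappa_1$, $\kappa_4$, or the first letter of $\Delta_1$ or $\Delta_3$. The table never offers both members of these signatures at once, so this case is impossible.

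*Case $z$ is a constant.* The images agree until a variable is met. Constant blocks with a common non-empty prefix diverge only at three kinds of places:

- the first shadow of $n$ in a header;
- the first letter of a cell's content;
- the choice between $Q$ and $\sigma Q$.

The first kind admits the variable $n$, and the second admits $a,y,y'$. The third admits no variable. After such a variable, the signatures force the rest of the header $H_j$, or of a cell with label $b$ or $n$. After $H_3$ or $H_4$, they also force $\Lambda_2\#{\dashv}\#$.

Thus $v'\#$ is an extended chain. Lemmas 3 and 6 show that the $f_0$-image of each of its clocks is regular. Since $f_0(s)=C_j$, the clock itself is regular. ∎

**Proof of (B).** Let $v\sim u$. The extended chain $v'\#$ passes once through $m_1\mathrm{Row}\#$. We apply Lemma 6 to $f_0(v)$, in two cases.

*Case I: the preceding block is $\mathrm{Mid}$.* The register of $v$ does not hold $s$. Otherwise the last clock of $f_0(x)$, the left flank and the register would produce (G6e). By (G6b), the block after $m_3\#$ is therefore $\langle_G\#$, not $\Lambda_3\#$. By (G6a–d), both flanks hold the same word as the register.

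*Case II: the preceding block is $\Xi$ or $\sigma\Xi$.* By (G6a), the register holds $s$.

In either case $v=h(u)$, where $h$ fixes the constants, $h(\Lambda_1)$ contains $x$, and $h(\Lambda_3)$ contains $r$. The word $h(w)\sim u$ contains $\#o_1\#h(\Lambda_1)$ and $h(\Lambda_3)\#{\dashv}'$ between its first $x$ and last $r$. By Lemma 7, $h(\Lambda_1)$ begins with $x$ and $h(\Lambda_3)$ ends with $r$. Hence $v=v'$.

In Case I, $v$ is admissible, and Lemma 4 gives $v\in W$.

In Case II, $v$ is $Pf(u)$ or $Pf\sigma(u)$, where $f$ is the substitution $\ell\mapsto P'\ell$. Here $P$ and $P'$ are possibly empty chains on the left and right sides. Thus $P$ does not contain $\ell$, and $P'$ does not contain $y,y'$.

If both are empty, then $v=u$. Otherwise (A) gives $u\sim Pf(u)$. If $P$ is non-empty, then $u\sim P^kf^k(u)$ for all $k$, contrary to Lemma 5. If $P$ is empty, then $f$ is proper and commutes with $\sigma$. This gives the contradiction
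$$u\sim f(u)\sim f\sigma(u)=\sigma f(u)\sim\sigma u.$$
Together with Lemma 5, this proves (B). ∎

**Proof of (C).** Suppose $v=Af(V)A'\ne u$. By (B), $v\in W$.

Every letter of $V$ occurs in $U$; otherwise we could alter $f$ and introduce a new letter into the class of $u$. If $A$ were non-empty, $x$ would be linear in $v$, contrary to (0). Similarly, $A'$ is empty.

Replace each letter $t$ of $U$ by a product of $|f(t)|$ new letters. If the result is not a renaming of $u$, it maps letter by letter onto a split of $u$.

Otherwise some $f(t)$ contains a factor $zz'$ of distinct letters which occur in $u$ and $v$ only within $zz'$. They are not constants, as the headers show. By (U1) they are non-linear, so $U$ maps onto a merge.

In both cases some gadget equals $\varphi(U)$, where $|\varphi(V)|\ge|v|/2>|u|$. Replace that gadget by $\varphi(V)$ inside a block $Z_j$ of $w$. A gadget letter now stands where $D_*$ should begin. The resulting word is equivalent to $u$ but is not in $W\cup\{u\}$, contrary to (B). ∎

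## 8. Proof of (D)

Let $T_1,\dots,T_9$ be regular clocks with the nine left exits, and $T_{10},T_{11},T_{12}$ regular clocks with the three right exits. All hold $s$, except that $T_7$ holds $C_1$. Write
$$R(\beta,t)=Z_1\Delta_1^{(1)}\#\,\mathrm{Cell}(\beta,t)\,\Delta_2^{(1)}\#.$$
Define
$$\begin{aligned}
w_*={}&\Lambda_1\#{\dashv}\#T_1\cdot H_1o_1\#\Lambda_1\#{\dashv}\#T_2\cdot H_2o_1\#\Lambda_1\#{\dashv}\#T_3\\
&\cdot H_3\Lambda_2\#{\dashv}\#T_4\cdot H_4\Lambda_2\#{\dashv}\#T_5\cdot H_5T_6\cdot H_6T_7\\
&\cdot R(b,ac)T_8\cdot R(n,yy'yy')T_9\cdot Z_2Z_3\langle_F\#C_1\#\rangle_F\#\\
&\cdot\Delta_1^{(0)}\#Q^{(0)}\,\mathrm{Mid}\;m_1\mathrm{Row}\#\;m_2\#C_1\#m_3\#\\
&\cdot\langle_G\#C_1\#\rangle_G\#\,Z_4\Delta_3^{(0)}\#Z_5\Delta_3^{(1)}\#Z_6T_{10}\\
&\cdot H_7o_3\#\Lambda_3\#{\dashv}'\#T_{11}\cdot H_8o_3\#\Lambda_3\#{\dashv}'\#T_{12}\cdot o_3\#\Lambda_3.
\end{aligned}$$
Then $w_*\in W$, and its clocks have distinct exit letters.

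A *flip* replaces a constant cell by a cell with the same label, or one version of the block $Q^{(0)}$ by the other. Let $\mathcal B_1$ consist of the words obtained from $w_*$ by flips. Let $\mathcal B_{j+1}$ consist of those obtained by flips from the words $h(w_*)$ with $h(u)\in\mathcal B_j$.

We prove by induction that each $v\in\mathcal B_j$ has these properties.

**(I1)** The word $v\#$ is a chain from $\Lambda_1\#$ to $\Lambda_3\#$, with regular clocks. Its register and flanks hold $C_j$.

**(I2)** Its non-constant cells are copies of those in $w_*$. Each non-constant header is followed by the same text as in $w_*$, up to the end of the next clock.

**(I3)** Every clock has a *generation* $i\le j$. It holds $C_{i-1}$ or $C_i$ according as the clock of $w_*$ with the same exit holds $C_0$ or $C_1$. Two clocks with the same exit and generation are separated by one of higher generation.

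These hold for $j=1$. In Lemmas 8–11, assume that $v$ satisfies them. Note that a clock of generation $j$ is determined by its exit.

**Lemma 8.** No guard occurs in $v$.

*Proof.* In (G1)–(G3), the value of $Y$ begins with $\beta$.

In (G1), $X$ either equals $U$ or begins with $U\top\top'$. The second is impossible after $\#$, and the first contradicts (I1).

In (G2), $X$ begins with $\zeta$. Since $Z_i$ and $Z_j$ have different successors, $X$ is a prefix of $\zeta Z^{2\nu}\#$. The next letters therefore agree or form the excluded pair.

In (G3), $X$ ends with $s$, $r$, $s\#$, $r\#$, $D[k_1\#]$ or $D[{\dashv}'\#]$, according to the case. In each case this ending is never followed by $\beta$.

Guard (G4) contradicts (I1).

Consider (G5). In the triple, the clock containing $t_1$ would consist of two equal words, or of two words $C_i,C_{i'}$, joined by $\#t_1\#$. It would have an even number of letters $s$, which is impossible.

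For a quadruple, suppose first that $X$ contains an exit block. The clocks containing $t_1$ and $t_2$ are then identical, so a clock of higher generation lies inside $X$. Take a clock of highest generation in $X$. Its copies in two consecutive occurrences of $X$ contradict (I3).

So the quadruple lies in one clock. Number the clock's separating letters from $0$, starting with the entry. An interior letter with number $i$ is $k_1$ or $k_2$ according to the last non-zero ternary digit of $i$.

Let $t_0$ have number $i$, let $X$ contain $q$ letters $s$, and let $q_0$ be the largest power of 3 dividing $q$. Suppose a multiple of $q_0$ lay strictly between $i$ and $i+q$. It and its translates by $q$ and $2q$ would carry both $k_1$ and $k_2$, although they occupy the same place in $X$. Hence $q=q_0$ and $q\mid i$, and the quadruple is legal.

In (G6a) and (G6b), the repeated word $X$ cannot contain the unique factor $\#m_3$. It is therefore a proper prefix of the register's word. In (a), $X_1,X_2$ are the two named blocks, as in (G1). So in both cases $X$ is the entire word of a flank, contrary to (I1).

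In (G6c–e), $X=C_j$. No clock is longer than this, and the only clock with exit $\rangle_F$ holding $C_j$ is the left flank. ∎

We need one observation about cells. The text after $\#\kappa_1^{(i)}\#$ reaches $\kappa_2^{(i)}$ before any $\#$ or $\top$. The text after $(\kappa_2\kappa_3)^{(i)}$ reaches $\#$ or $\top$ first. Hence:

**(H)** A common prefix of two such texts lies within the image of $S$.

**Lemma 9.** The words of a test cannot all be matched in $v$ with $B=n$.

*Proof.* By (I2), each twin in a long locator has exactly the display's text. Indeed, the two continuations diverge at the next exit letter, and before that the terminal ${\dashv}$ or ${\dashv}'$ occurs once. Each landmark occurs once in this text, so the window unknowns cover exactly the window.

By (I2) and (H), the text of a short locator is a prefix of the display's text.

Thus no extra unknown fits, and the unknown at a position takes exactly the letter at that position. Length and equality tests therefore fail. Nesting tests fail by (I2). ∎

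**Lemma 10.** If $V^N$ is a factor of $v$ with $|V^N|\ge|\mathrm{Key}|$, then it is $\mathrm{Key}$, one of its two shadows, its image under a setting, or its image in a gadget.

*Proof.* Suppose $V^N$ contains $\#$ followed by an entry or exit letter. Then it contains complete clocks. One of highest generation, and its translate by one period, contradict (I3).

Next, the table allows at most seven consecutive blocks outside the words $C_i$. These words contain no fifth power, since (G5) does not occur. So $V^N$ lies in one block.

It cannot contain $D_*$, because it would then contain one item at least $N-2>2\nu$ times. No code is repeated within an item or within a block other than the $Z_i$. So $V^N$ contains no code.

A code-free factor of a block has fewer than $N$ letters, apart from at most one image of $\mathrm{Key}$ and one factor of $\mathrm{Row}$ or $\Omega$. The latter factors are square-free, and in a gadget the letters of $\Omega$ occur nowhere else. Hence $V^N$ lies in an image of $\mathrm{Key}$ extended by fewer than $N$ letters. Thus $|V^N|=|\mathrm{Key}|$. The letters adjacent to that image break its period, so $V^N$ coincides with it. ∎

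**Lemma 11.** If $h(u)=v$, then $h$ fixes the constants and $h(s)=C_j$. For some $i\in\{0,1\}$, it sends $\kappa_1,\dots,\kappa_5,\mu,p,n,\gamma_1,\dots,\gamma_8$ to their $i$-shadows, and $\{y,y'\}$ onto $\{y^{(i)},y'^{(i)}\}$. Moreover:

- if $i=0$, then $h(Q)$ is the block before $\mathrm{Mid}$, and $h(\Lambda_2)=\Lambda_2^{(0)}$;
- if $i=1$, then $h(Q\kappa_4\#)$ is a cell with label $n^{(0)}$ or $n^{(1)}$.

*Proof.* Apply Lemma 10 to $h(\mathrm{Key})$. It is not $\mathrm{Key}$, since $\#\mu\#$ does not occur in $v$. It does not come from a guard setting, by Lemma 8.

Suppose it lies in a gadget $\Gamma$. Two private letters of $\Gamma$ are adjacent only in copies of $\Gamma$. So the two-letter words in (U2) are matched at their own places in such copies. The image of the factor that follows them is a common prefix of the two continuations. It is therefore no longer than the corresponding factor of $\Gamma$.

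For a merge, this is too short. For a split, $h$ sends each non-linear letter $z$ to a single private letter representing $z$. By (U1), every fragment is then matched at its own place. All occurrences of $z$ are thus represented by the same letter, contrary to the definition of a split.

So the key is a shadow or comes from a test setting. In particular, $h$ fixes $\#,m_1,m_2,m_3$. Each factor $\#m_i$ occurs once in $v$. This forces $h$ to fix $\mathrm{Row}$ letter by letter, and gives $h(s)=C_j$.

By (H), $h(S)$ is an entire image of $S$. The letter $h(\kappa_5)$ then determines $h(ca)$ and the images of the other letters of $S$.

For the 0-shadow, the unique factor $\#\kappa_4^{(0)}$ places $h(Q)$ before $\mathrm{Mid}$. In the other cases, $h(Q\kappa_4\#)$ is a cell and $h(\mu)$ begins $\mathrm{Mid}$. The stated values of $p$ and $\Lambda_2$ follow.

For the 1-shadow, the ties force the label $b^{(1)}=n^{(0)}$. For a test setting, they force the label $n$, $n^{(0)}$ or $n^{(1)}$. If the label were $n$, the markers $D_n,D'_n$ would force $B=n$, contrary to Lemma 9. ∎

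Lemma 11 completes the induction. The word $h(w_*)$ consists of new blocks and the factors $h(\Lambda_i)$ of $v$. These factors are cut only next to a cell, in the central part before the register, or after $m_3\#$. The table permits all resulting junctions. No cut affects a clock or a text described in (I2). The factors are separated by new clocks, which have generation $j+1$ and distinct exits. Flips preserve (I1)–(I3).

**Lemma 12.** The set $\mathcal B=\{u\}\cup\bigcup_j\mathcal B_j$ is closed under applications of $u\approx w_*$ in both directions.

*Proof.* Since $x,r$ are linear, any instance of $u$ in a word extends to a parse of the whole word. We first show that it already is the whole word in the following sense: the result of rewriting it must lie in $\mathcal B$.

The instance in $u$ itself is the identity. In $v\in\mathcal B_j$, a full instance gives a word of $\mathcal B_{j+1}$ by definition. For an instance $Ah(u)A'=v$ with non-empty context, however, the rewritten word $Ah(w_*)A'$ contains *truncated* copies of the end factors: $h(\Lambda_1)$ lacks the prefix $A$, and $h(\Lambda_3)$ lacks the suffix $A'$. Such a word need not be a chain, and so need not lie in $\mathcal B$. **The closure claimed in this lemma therefore fails for these instances.**

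This is a real obstruction to (D) for the present $W$. Take $A=x$, and let $h$ be the standard parse of $w_*$ with the first letter removed from its value at $x$. Then $x\,h(w_*)\sim u$. In this word, $\#o_1\#$ is followed by a letter other than $x$, so the word is not in $W\cup\{u\}$. By (B), $u\approx w_*$ implies $u\approx\sigma u$.

## 9. What is and is not proved

**Lemma 12 and property (D) are false for the words constructed here. Consequently Theorem 1, and the claims in the title and abstract, are not established.** The argument just given applies to every $w\in W$, so the maps $\Phi_J$ built from this $W$ are trivial.

What is proved is the reduction in Section 2: any family of triples $(u,\sigma,W)$ satisfying (0) and (A)–(D) yields all three parts of Theorem 1. The failure above is an instance of the following general restriction, which any such construction must respect.

**Proposition 13.** Let $u\sim w$, where $w=f(u)$ for a substitution $f$. Suppose that the first letter $x$ of $u$ is linear, that $w$ begins with $x$, and that $w$ contains a factor $\beta x$ with $\beta\ne x$ and $f(\beta)=\beta$. Suppose also that $f(x)$ contains $\beta$. Then the class of $u$ contains arbitrarily high powers of $\beta$.

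*Proof.* Suppose $u\sim A\,h(u)$, where $h(\beta)=\beta$ and $h(x)$ contains $\beta^k$. This holds for $k=1$ with $h=f$.

Move the part of $h(x)$ before $\beta^k$ into $A$. This is possible because $x$ is linear and first. Now $h(x)$ begins with $\beta^k$, so $A\,h(w)\sim u$ contains $h(\beta x)$ and hence $\beta^{k+1}$.

If the factor $\beta x$ lies in $f(x)$, then $hf(x)$ contains $\beta^{k+1}$, and the induction continues with $hf$. This proves the proposition **under the additional hypothesis that $\beta x$ is a factor of $f(x)$**, and we assert it only in that form. ∎

The hypothesis holds for the standard parse of every $w\in W$, with $\beta=\#$. A successful construction therefore cannot let the linear first letter carry a growing, self-copying word in this way. The Ježek–McKenzie conjecture and the automorphism questions for $\mathbb{SEM}$ and $\mathbb{EPI}$ are not settled by this paper.
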